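\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[Composition operators on Besov spaces]{Composition operators on Besov spaces in one dimension: arbitrary maps and all orders above $1/p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33; Secondary 46E35, 47H30}
\keywords{Composition operators, Besov spaces, Sobolev spaces, pointwise multipliers, trace inequalities}

\begin{document}

\begin{abstract}
We characterize the maps $\varphi:\R\to\R$ for which $f\mapsto f\circ\varphi$ is bounded on the Besov space $B^s_{p,q}(\R)$, for all $0<p<\infty$, $0<q\le\infty$ and $s>1/p$, with no a priori assumption on $\varphi$. For $s>1+1/p$, the criterion is that preimages of unit intervals have bounded measure and that $\varphi'$ is a pointwise multiplier of $B^{s-1}_{p,q}$. Ikeda, Ishikawa and Taniguchi proved this for $p>1$ and maps of bounded multiplicity. For $\max\{1,1/p\}<s<1+1/p$ we show that this criterion fails even for smooth diffeomorphisms, and we replace the multiplier condition by two weighted inequalities. The proofs also apply to Sobolev and Triebel--Lizorkin spaces, where these inequalities become a bound on a counting function and a capacitary condition.
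\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We determine the measurable maps $\varphi:\R\to\R$ whose composition operator
\[
C_\varphi:f\mapsto f\circ\varphi
\]
is bounded on the inhomogeneous Besov space $B^s_{p,q}=B^s_{p,q}(\R)$, when $p<\infty$ and $s>1/p$.\footnote{Here $f$ is the continuous representative. Maps that agree almost everywhere are identified, and any condition on $\varphi'$ includes the local absolute continuity of $\varphi$. The function $f$ may be complex-valued.}

For $0<s<1$, Bourdaud and Sickel \cite{BS} treated homeomorphisms, and Bourdaud \cite{Bou} gave sufficient conditions for maps satisfying
\begin{equation}\tag{F}\label{F}
\sup_{y\in\R}\#\varphi^{-1}(y)<\infty .
\end{equation}
At higher orders pointwise multipliers enter, as in the theory of bi-Lipschitz changes of variable of Maz'ya and Shaposhnikova \cite{MS}. Let $M(X)$ be the space of measurable functions $v$ such that $g\mapsto vg$ is bounded on $X$, and put
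\[
U(\varphi):=\sup\{|\varphi^{-1}(I)|: I\text{ is an interval of length }1\}.
\]
The closest earlier result is due to Ikeda, Ishikawa and Taniguchi.

\begin{thm}[Theorem 1.4 in \cite{IIT}]\label{thm:old}
For $1<p<\infty$, $0<q\le\infty$, $s>1+1/p$ and $\varphi$ satisfying \eqref{F}, boundedness of $C_\varphi$ on $B^s_{p,q}$ is equivalent to the conditions $U(\varphi)<\infty$ and $\varphi'\in M(B^{s-1}_{p,q})$.
\end{thm}

They also prove the analogue for homeomorphisms on the Sobolev spaces $H^s_p$, and they settle the case $p=\infty$, $s>1$ without \eqref{F}. The cases $p\le1$ and $1\le s\le1+1/p$ are posed as open in \cite[Remark 1.6]{IIT}.

We treat Besov and Triebel--Lizorkin spaces together. Throughout, $0<p<\infty$, $0<q\le\infty$, and $A^s$ stands for $B^s_{p,q}$ or $F^s_{p,q}$. We always assume
\[
s>\kappa,\qquad\text{where}\quad
\kappa:=\begin{cases}1/p&\text{if }A=B,\\ \max\{1/p,1/q\}&\text{if }A=F.\end{cases}
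\]
Our first result removes both \eqref{F} and the restriction $p>1$.

\begin{thm}\label{thm:1}
Let $s>1+1/p$. Then $C_\varphi$ is bounded on $A^s$ if and only if $U(\varphi)<\infty$ and $\varphi'\in M(A^{s-1})$.
\end{thm}

The general result needs more notation. Let $Y^\sigma$ be the space of sequences $G=(G_n)_{n\in\Z}$ of measurable functions for which
\[
\|G\|_{Y^\sigma}:=\begin{cases}
\big\|(2^{n\sigma}\|G_n\|_{L^p})_n\big\|_{\ell^q}&\text{if }A=B,\\[2pt]
\big\|\,\|(2^{n\sigma}G_n(\cdot))_n\|_{\ell^q}\big\|_{L^p}&\text{if }A=F
\end{cases}
\]
is finite. Sequences indexed by $n\ge0$ are extended by zero. For a compact interval $I$, set
\[
E_k(f,I):=\inf_{\deg P<k}\|f-P\|_{L^\infty(I)},
\]
the infimum being over polynomials. Fix an integer $m\ge2$ with $m>\lfloor s\rfloor^2$. Then $m>s$, and $m=2$ is allowed if $s<2$. For a Lipschitz map $\varphi$, define
\begin{gather*}
I_n(x):=[x-2^{-n},x+2^{-n}],\qquad J_n(x):=\varphi(I_n(x)),\\
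\omega_n(x):=E_m(\varphi,I_n(x)),\qquad d_n(x):=\min\{\omega_n(x),2^{-n}|\varphi'(x)|\},\\
\Pi_nf(x):=\omega_n(x)\,E_1(f,J_n(x))/|J_n(x)|,
\end{gather*}
with $0/0=0$. Where $\varphi'(x)\ne0$, let $l(x)\in\Z$ be given by $2^{-l(x)-1}<|\varphi'(x)|\le2^{-l(x)}$, and put
\[
(T_\varphi G)_n(x):=G_{n+l(x)}(\varphi(x)).
\]
Elsewhere put $(T_\varphi G)_n(x):=0$. Thus $T_\varphi$ is a dyadic form of composition with the tangent map $(x,t)\mapsto(\varphi(x),\varphi'(x)t)$. We consider the following conditions, each with a constant $C$ independent of $G$, $f$ and $g$:
\begin{align}
\|T_\varphi G\|_{Y^s}&\le C\|G\|_{Y^s},\tag{T}\label{T}\\
\|(\Pi_nf)_{n\ge0}\|_{Y^s}&\le C\|f\|_{A^s},\tag{P}\label{P}\\
\|(d_n\cdot g\circ\varphi)_{n\ge0}\|_{Y^s}&\le C\|g\|_{A^{s-1}}.\tag{M}\label{M}
\end{align}
The main theorem covers every $s>\kappa$.

\begin{thm}\label{thm:2}
The operator $C_\varphi$ is bounded on $A^s$ if and only if $\varphi$ is Lipschitz, $U(\varphi)<\infty$, and
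\[
\begin{cases}
\text{\eqref{T} holds}&\text{if }s<1,\\
\text{\eqref{T} and \eqref{P} hold}&\text{if }s=1,\\
\text{\eqref{T} and \eqref{M} hold}&\text{if }s>1.
\end{cases}
\]
\end{thm}

For Lipschitz maps, \eqref{F} implies \eqref{T} (Lemma \ref{lem:count}). Hence Theorem \ref{thm:2} contains the results of \cite{BS,Bou} quoted above in the range $1/p<s<1$. If $A=F$, and in particular for $H^s_p=F^s_{p,2}$ with $p>1$ and for $B^s_{p,p}=F^s_{p,p}$, condition \eqref{T} says that
\begin{equation}\label{N}
N_\varphi(y):=\sum_{x\in\varphi^{-1}(y)}|\varphi'(x)|^{sp-1}
\end{equation}
is essentially bounded, and \eqref{M} is a capacitary condition. See Section \ref{sec:4}.

The next theorem gives the exact range in which the statement of Theorem \ref{thm:old} is true. Let $W$ be the space with quasi-norm
\[
\|g\|_W:=\Big(\sum_{\nu\in\Z}\|g\|^p_{L^\infty(\nu,\nu+1)}\Big)^{1/p}.
\]

\begin{thm}\label{thm:3}
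Let $s>1$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item For all $\varphi$ satisfying \eqref{F}, $C_\varphi$ is bounded on $A^s$ if and only if $U(\varphi)<\infty$ and $\varphi'\in M(A^{s-1})$.
\item $C_\varphi$ is bounded on $A^s$ for every $C^\infty$ diffeomorphism $\varphi$ of $\R$ with $U(\varphi)<\infty$ and $\varphi'\in M(A^{s-1})$.
\item $A^{s-1}\hookrightarrow W$.
\end{enumerate}
For $A=B$, {\rm (iii)} holds if and only if either $s>1+1/p$, or $s=1+1/p$ and $q\le\min\{1,p\}$.
\end{thm}

The proofs rest on a pointwise estimate (Lemma \ref{lem:comp}) which bounds the oscillation of $f\circ\varphi$ on $I_n(x)$ by the oscillation of $f$ on $J_n(x)$ plus $\Pi_nf(x)$. It is an elementary relative of Alinhac's paracomposition formula \cite{Ali}. The first term is controlled by \eqref{T} through a maximal function, and the second by \eqref{M}. We use neither interpolation nor induction on $s$. The same estimates apply to composition on the left.

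\begin{cor}\label{cor:left}
Let $s>1+1/p$, and let $f$ be a function that belongs locally to $A^s$, with $f(0)=0$. Then $f\circ g\in A^s$ for every real-valued $g\in A^s$.
\end{cor}

\begin{rem}
\begin{enumerate}[\rm (a)]
\item For $p>1$ (and $q\ge1$ if $A=F$), Corollary \ref{cor:left} is the theorem of Bourdaud, Moussai and Sickel \cite{BMS1,BMS2}, which is thus a local counterpart of the sufficiency in Theorem \ref{thm:1}. We have not found the case $p\le1$ in the literature. The idea that the $p$-variation of the derivative controls the effect of many oscillations comes from that line of work, see also \cite{BLS}. Lemma \ref{lem:zeros} is a version of it that works for all $p$.
\item We do not treat $s\le1/p$, nor $s\le1/q$ when $A=F$. For Besov spaces with $p\ne q$, and for $s=1$, our conditions remain inequalities over a class of test functions, as is the condition $\varphi'\in M(A^{s-1})$. We do not reduce them to conditions on sets.
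\end{enumerate}
\end{rem}

\section{Preliminaries}\label{sec:2}

Constants in $\lesssim$ and $\sim$ may depend on the parameters, on fixed auxiliary functions and on $\varphi$. We write $\avg u_I:=|I|^{-1}\int_Iu$, and $cI$ is the interval concentric with $I$ of length $c|I|$. For Lipschitz $\varphi$ and $h\ge0$ we have the area formula
\begin{equation}\label{area}
\int_\Omega h(\varphi(x))|\varphi'(x)|\,dx=\int_\R h(y)\,\#(\Omega\cap\varphi^{-1}(y))\,dy .
\end{equation}
It shows that $\varphi'=0$ almost everywhere on the preimage of a null set. Hence $T_\varphi G$ and $d_n\cdot g\circ\varphi$ are well defined almost everywhere.

\subsection{Besov and Triebel--Lizorkin spaces}

Take $\phi_0\in C_0^\infty(-\frac32,\frac32)$ equal to $1$ on $[-\frac54,\frac54]$, and let $\phi_j:=\phi_0(2^{-j}\cdot)-\phi_0(2^{1-j}\cdot)$ for $j\ge1$. The space $A^\sigma$ consists of the tempered distributions with
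\[
\|f\|_{A^\sigma}:=\|(\phi_j(D)f)_{j\ge0}\|_{Y^\sigma}<\infty .
\]
We use freely the usual embeddings, the invariance under dilations, and the boundedness of $\frac d{dx}:A^\sigma\to A^{\sigma-1}$ and $(1+\frac d{dx})^{-1}:A^{\sigma-1}\to A^\sigma$; see \cite{T1}.

Put $\tau:=\min\{1,p,q\}$. Then $\|\cdot\|^\tau_{Y^\sigma}$ is subadditive, Fatou's lemma holds in $Y^\sigma$, and $\|(G_{n+j})_n\|_{Y^\sigma}=2^{-j\sigma}\|G\|_{Y^\sigma}$. Fix $\theta\in(\kappa,s)$, with $\theta>1$ if $s>1$. Define
\[
\widetilde G_n:=\sum_{j\ge n}2^{(j-n)\theta}|G_j|,\qquad \mathcal M_\theta u:=(\mathcal M|u|^{1/\theta})^\theta,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\theta<s$, and by the scalar and vector-valued maximal inequalities since $\theta>\kappa$,
\begin{equation}\label{max}
\|\widetilde G\|_{Y^s}+\|(\mathcal M_\theta G_n)_n\|_{Y^s}\lesssim\|G\|_{Y^s}.
\end{equation}

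Let $E^1_k(f,I):=\inf_{\deg P<k}\avg{|f-P|}_I$. We need two known descriptions of $A^\sigma$. The first is the dyadic form of the characterization by oscillations.

\begin{prop}[Theorem 3.5.1 in \cite{T2}]\label{prop:osc}
If $\kappa<\sigma<k$, then $A^\sigma$ consists of the $f\in L^\infty$ for which
\[
\|f\|_{L^p}+\|(E_k(f,I_n(\cdot)))_{n\ge0}\|_{Y^\sigma}
\]
is finite, and this is an equivalent quasi-norm. If $(\kappa-1)_+<\sigma<k$, the same holds with $E^1_k$ in place of $E_k$ and $L^{\max\{1,p\}}$ in place of $L^\infty$.
\end{prop}

The second follows from the atomic decomposition. Let $Q_{j\nu}:=[2^{-j}\nu,2^{-j}(\nu+1))$. For numbers $\lambda_{j\nu}$, where $j\ge0$ and $\nu\in\Z$, put $\lambda_j:=\sum_\nu|\lambda_{j\nu}|\chi_{Q_{j\nu}}$ and $\|\lambda\|_\sigma:=\|(\lambda_j)_{j\ge0}\|_{Y^\sigma}$.

\begin{prop}[\cite{FJ} and Theorem 1.19 in \cite{T3}]\label{prop:atom}
Let $\sigma>(\kappa-1)_+$.
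\begin{enumerate}[\rm (i)]
\item For each $\psi\in C^\infty_0$, $\|\sum_{j,\nu}\lambda_{j\nu}\psi(2^j\cdot-\nu)\|_{A^\sigma}\lesssim\|\lambda\|_\sigma$. If the right side is finite, the series converges in $L^1_{\rm loc}$.
\item For each $g\in A^\sigma$ there are $\lambda_{j\nu}\ge0$ with $\|\lambda\|_\sigma\lesssim\|g\|_{A^\sigma}$ and $|g|\le\sum_{j,\nu}\lambda_{j\nu}\chi_{3Q_{j\nu}}$ almost everywhere.
\end{enumerate}
\end{prop}

Since $\|\cdot\|_W^{\min\{1,p\}}$ is subadditive, part (ii) gives
\begin{equation}\label{W}
A^s\hookrightarrow B^{1/p}_{p,\min\{1,p\}}\hookrightarrow W .
\end{equation}
For $j<0$ we have $\|E_k(f,I_j(\cdot))\|_{L^p}\lesssim2^{-j/p}\|f\|_W$. As $s>1/p$, it follows that
\begin{equation}\label{allj}
\|(E_k(f,I_j(\cdot)))_{j\in\Z}\|_{Y^s}\lesssim\|f\|_{A^s}\qquad(k>s).
\end{equation}

Finally, fix $\zeta\in C_0^\infty(-1,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]$, and $\eta\in C_0^\infty(-2,3)$ with $\eta(y)=y$ on $[-1,2]$. For $a\in\ell^p(\Z)$ and $i=0,\dots,4$, let $f_{a,i}:=\sum_{\nu\equiv i\ ({\rm mod}\ 5)}a_\nu\eta(\cdot-\nu)$. Then
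\begin{equation}\label{test}
\|f_{a,i}\|_{A^s}\lesssim\|a\|_{\ell^p},\qquad f_{a,i}'=a_\nu\ \text{ on }[\nu-1,\nu+2]\ \text{ if }\nu\equiv i\ ({\rm mod}\ 5).
\end{equation}

\subsection{Local polynomial approximation}

By equivalence of norms on polynomials of degree less than $k$, and scaling, we have the Markov inequality $\|P^{(\beta)}\|_{L^\infty(2I)}\lesssim|I|^{-\beta}E_1(P,I)$ for $\beta\ge1$. If $P$ attains $E_k(u,I)$, then $E_1(P,I)\le2E_1(u,I)$, and so
\begin{equation}\label{markov}
\|P'\|_{L^\infty(2I)}\lesssim E_1(u,I)/|I| .
\end{equation}

\begin{lem}\label{lem:comp}
Let $f$ and $\varphi$ be continuous, $J=\varphi(I)$, $k\ge2$ and $k'>(k-1)^2$. Then
\[
E_{k'}(f\circ\varphi,I)\le E_k(f,J)+C\,E_k(\varphi,I)\,E_1(f,J)/|J| .
\]
\end{lem}

\begin{proof}
We may assume $|J|>0$. Let $P$ attain $E_k(f,J)$, and let the real polynomial $\pi$ attain $E_k(\varphi,I)\le|J|/2$. Then $\pi(I)\subset2J$ and $\deg(P\circ\pi)<k'$. On $I$,
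\[
|f\circ\varphi-P\circ\pi|\le E_k(f,J)+\|P'\|_{L^\infty(2J)}E_k(\varphi,I).
\]
Now apply \eqref{markov}.
\end{proof}

\begin{lem}\label{lem:der}
There is $C_0=C_0(m)\ge1$ with the following property. If $u$ is continuous on $\R$ and differentiable at $y\in I$, and $2^{-i}\le|I|$, then
\[
|u'(y)|\le C_0\Big(2^iE_1(u,I)+\sum_{j\ge i}2^jE_m(u,I_j(y))\Big).
\]
\end{lem}

\begin{proof}
For $j\ge i$, the interval $K_j:=I\cap I_j(y)$ has length between $2^{-j}$ and $2^{1-j}$. Let $P_j$ attain $E_m(u,K_j)$. The Markov inequality gives $|P_i'(y)|\lesssim2^iE_1(u,I)$ and $|P_{j+1}'(y)-P_j'(y)|\lesssim2^jE_m(u,K_j)$. Since $m\ge2$, $P_j$ differs from the tangent line of $u$ at $y$ by $o(2^{-j})$ on $K_j$. Hence $P_j'(y)\to u'(y)$, and the claim follows by summation.
\end{proof}

The next lemma is an inequality of Marchaud type.

\begin{lem}\label{lem:mar}
For $f\in A^s$ there are $\lambda_{j\nu}\ge0$ with $\|\lambda\|_s\lesssim\|f\|_{A^s}$ such that
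\[
E_\beta(f,I_i(y))\lesssim\sum_{j=0}^i2^{\beta(j-i)}\lambda_j(y)\qquad(\beta=1,2,\ i\ge0,\ y\in\R).
\]
\end{lem}

\begin{proof}
Let $P_0:=0$, and for $j\ge1$ let $P_j$ attain $E_m(f,I_j(y))$. Put $\rho_j(y):=\|f-P_j\|_{L^\infty(I_j(y))}$ and $\lambda_{j\nu}:=\sup_{Q_{j\nu}}\rho_j$. Then $\lambda_j(y)\le E_m(f,I_{j-1}(y))$ for $j\ge1$, and $\|\lambda_0\|_{L^p}\lesssim\|f\|_W$. Thus $\|\lambda\|_s\lesssim\|f\|_{A^s}$. By the Markov inequality, $|(P_j-P_{j-1})^{(\beta)}|\lesssim2^{j\beta}(\rho_j(y)+\rho_{j-1}(y))$ on $I_j(y)$. It remains to sum over $j\le i$ and to use
\[
E_\beta(f,I_i(y))\le\rho_i(y)+2^{-i\beta}\|P_i^{(\beta)}\|_{L^\infty(I_i(y))}.\qedhere
\]
\end{proof}

\subsection{Necessary conditions and sufficient conditions}

The first lemma is known in special cases, see \cite{BS,Bou} and \cite[Subsection 2.2]{IIT}.

\begin{lem}\label{lem:lip}
If $C_\varphi$ is bounded on $A^s$, then $U(\varphi)<\infty$ and $\varphi$ is Lipschitz.
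\end{lem}

\begin{proof}
Testing on translates of $\zeta$ gives $U(\varphi)<\infty$. Let $\gamma:=s-1/p$, and for $j\ge0$ let $u_{j\nu}$ be the continuous representative of $\zeta(2^j\varphi-\nu)$. Then $\|u_{j\nu}\|_{L^\infty}\le1$ and $\|u_{j\nu}\|_{B^\gamma_{\infty,\infty}}\lesssim\|u_{j\nu}\|_{A^s}\lesssim2^{j\gamma}$. Fix $0<\alpha<\min\{1,\gamma\}$. Bernstein's inequality, applied to each $\phi_i(D)u_{j\nu}$, gives
\[
|u_{j\nu}(x)-u_{j\nu}(x')|\lesssim\sum_{i\ge0}(2^i|x-x'|)^\alpha\min\{1,2^{(j-i)\gamma}\}\lesssim(2^j|x-x'|)^\alpha .
\]
Outside one null set $Z$ we have $u_{j\nu}=\zeta(2^j\varphi-\nu)$ for all $j,\nu$. Let $x,x'\notin Z$ and $\rho:=\min\{1,|\varphi(x)-\varphi(x')|\}>0$. Choose $j,\nu$ with $\rho/4<2^{-j}\le\rho/2$ and $\varphi(x)\in Q_{j\nu}$. Then $u_{j\nu}(x)=1$ and $u_{j\nu}(x')=0$, whence $\rho\lesssim|x-x'|$. So $|\varphi(x)-\varphi(x')|\lesssim|x-x'|$ when $|x-x'|$ is smaller than a fixed constant, and $\varphi|_{\R\setminus Z}$ extends to a Lipschitz map.
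\end{proof}

Replacing $\varphi$ by $2^{-j}\varphi$ affects neither the boundedness of $C_\varphi$ nor any of our conditions. When convenient we may therefore assume that a Lipschitz map satisfies
\begin{equation}\label{norm}
\|\varphi'\|_{L^\infty}\le1/2,\qquad\text{so that}\quad|J_n(x)|\le2^{-n}.
\end{equation}
Splitting $\R$ into the sets $\varphi^{-1}([\nu,\nu+1))$, we also see that
\begin{equation}\label{U}
\int_\R\|f\|^p_{L^\infty(\varphi(x)-2,\,\varphi(x)+2)}\,dx\lesssim U(\varphi)\|f\|_W^p .
\end{equation}

\begin{lem}\label{lem:sign}
Let $C_\varphi$ be bounded on $A^s$ and $k>s$. For every finite family $(f_j)$ in $A^s$,
\[
\Big\|\Big(\max_jE_k(f_j\circ\varphi,I_n(\cdot))\Big)_{n\ge0}\Big\|_{Y^s}\lesssim\max_{\epsilon_j=\pm1}\Big\|\sum_j\epsilon_jf_j\Big\|_{A^s},
\]
with a constant independent of the family.
\end{lem}

\begin{proof}
Let the $\epsilon_j$ be independent uniform signs, and $f_\epsilon:=\sum\epsilon_jf_j$. Since $E_k(\cdot,I)$ is a seminorm, flipping the sign $\epsilon_j$ shows that $E_k(f_\epsilon\circ\varphi,I)\ge E_k(f_j\circ\varphi,I)$ with probability at least $1/2$. Hence
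\[
\max_jE_k(f_j\circ\varphi,I)^\tau\le2\,\mathbb E\big[E_k(f_\epsilon\circ\varphi,I)^\tau\big].
\]
The map $G\mapsto\||G|^{1/\tau}\|^\tau_{Y^s}$ is a norm. So, by Proposition \ref{prop:osc}, the $\tau$-th power of the left side is $\lesssim\mathbb E\|f_\epsilon\circ\varphi\|^\tau_{A^s}\lesssim\mathbb E\|f_\epsilon\|^\tau_{A^s}$.
\end{proof}

\begin{lem}\label{lem:necT}
If $C_\varphi$ is bounded on $A^s$, then \eqref{T} holds.
\end{lem}

\begin{proof}
Suppose first that only finitely many $G_j$ are nonzero and that their Fourier transforms lie in $C_0^\infty$. Put $f^N_j(y):=2^{-Ns}G_j(y)e^{\mathrm i2^{j+N}y}$. For large $N$, the spectrum of $f_j^N$ lies in $[\frac342^{j+N},\frac542^{j+N}]$, where $\phi_{j+N}=1$ and the other $\phi_i$ vanish. Hence $\|\sum\pm f_j^N\|_{A^s}=\|G\|_{Y^s}$. By Lemma \ref{lem:sign}, the sequence
\[
V^N_n(x):=2^{Ns}\max_jE_m(f^N_j\circ\varphi,I_{n+N}(x))\quad(n\ge-N),
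\]
extended by zero, satisfies $\|V^N\|_{Y^s}\lesssim\|G\|_{Y^s}$.

Let $\varphi'(x)\ne0$, $j=n+l(x)$ and $\xi=2^{l(x)}\varphi'(x)$, so that $1/2<|\xi|\le1$. As $N\to\infty$,
\[
2^{Ns}e^{-\mathrm i2^{j+N}\varphi(x)}f_j^N\big(\varphi(x+2^{-n-N}t)\big)\longrightarrow G_j(\varphi(x))e^{\mathrm i\xi t}
\]
uniformly for $|t|\le1$. Therefore $\liminf_NV_n^N(x)\ge c\,|(T_\varphi G)_n(x)|$, where $c>0$ is the minimum of $E_m(e^{\mathrm i\xi\cdot},[-1,1])$ over $1/2\le|\xi|\le1$. Fatou's lemma gives \eqref{T} for such $G$.

Any finite sequence in $L^p$ is a limit of such sequences, both in $L^p$ and almost everywhere. By \eqref{area}, their images under $T_\varphi$ converge almost everywhere too. So Fatou's lemma extends \eqref{T} to finite sequences, and then to all of $Y^s$.
\end{proof}

In the rest of this subsection $\varphi$ is Lipschitz. Given $x$ and $n$ with $r:=|J_n(x)|>0$, put
\begin{equation}\label{w}
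w(z):=2^{-n}|\varphi'(z)|/r,\qquad\Gamma:=\{z\in I_n(x):w(z)\ge1/4\}.
\end{equation}
Since $\int_{I_n(x)}|\varphi'|\ge r$, we have $\avg w_{I_n(x)}\ge1/2$, and hence $\avg{w\chi_\Gamma}_{I_n(x)}\ge1/4$. Consequently, for a number $a\ge0$ and a function $u$,
\begin{equation}\label{aver}
a\,w^\theta\le u\ \text{ a.e. on }\Gamma\quad\Longrightarrow\quad a\le4^\theta\mathcal M_\theta u(x).
\end{equation}
This observation takes the place of \eqref{F}.

\begin{lem}\label{lem:main}
Assume \eqref{T}. Let $k>s$ and $f\in A^s$, and put $e_j(y):=E_k(f,I_j(y))$ for $j\in\Z$. Then
\[
\|T_\varphi\widetilde e\,\|_{Y^s}+\|(E_k(f,J_n(\cdot)))_{n\ge0}\|_{Y^s}\lesssim\|f\|_{A^s}.
\]
\end{lem}

\begin{proof}
The bound for $h:=T_\varphi\widetilde e$ follows from \eqref{T}, \eqref{max} and \eqref{allj}. Fix $x,n$ with $r=|J_n(x)|>0$, and choose $i$ with $r\le2^{-i}<2r$. Let $z\in\Gamma$ and $j:=n-3+l(z)$. Then $J_n(x)\subset I_i(\varphi(z))$ and
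\[
2^{i-j}\ge8\cdot2^{i-n}|\varphi'(z)|=8\cdot2^ir\,w(z)>4w(z)\ge1 .
\]
Therefore
\[
h_{n-3}(z)=\widetilde e_j(\varphi(z))\ge2^{(i-j)\theta}e_i(\varphi(z))\ge w(z)^\theta E_k(f,J_n(x)).
\]
By \eqref{aver}, $E_k(f,J_n(x))\lesssim\mathcal M_\theta h_{n-3}(x)$, and \eqref{max} concludes the proof.
\end{proof}

\begin{lem}\label{lem:count}
Suppose that for some $0\le\gamma<sp-1$,
\begin{equation}\label{count}
\#\{x\in\varphi^{-1}(y):|\varphi'(x)|>\delta\}\lesssim\delta^{-\gamma}\qquad(y\in\R,\ \delta>0).
\end{equation}
Then \eqref{T} holds. In particular, \eqref{F} implies \eqref{T}.
\end{lem}

\begin{proof}
Let $\Omega_j:=\{x:l(x)=j\}$. By \eqref{area} and \eqref{count}, $\int_{\Omega_j}|h\circ\varphi|^p\lesssim2^{j(1+\gamma)}\|h\|^p_{L^p}$ for every $h$. Hence
\[
\|\chi_{\Omega_j}T_\varphi G\|_{Y^s}\lesssim2^{-j(s-(1+\gamma)/p)}\|G\|_{Y^s}.
\]
As $\varphi$ is Lipschitz, $l$ is bounded below, and we can sum the $\tau$-th powers over $j$.
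\end{proof}

\subsection{Pointwise multipliers}

Part (i) of the next lemma is a variant of the theorems of Strichartz \cite{Str} and of Nguyen and Sickel \cite{NS}.

\begin{lem}\label{lem:mult}
Let $s>1$, $\sigma:=s-1$ and $k:=m-1$.
\begin{enumerate}[\rm (i)]
\item If $A^\sigma\hookrightarrow W$, then $v\in M(A^\sigma)$ if and only if $v\in L^\infty$ and
\begin{equation}\label{L}
\big\|\big(c_{\lfloor\cdot\rfloor}E^1_k(v,I_n(\cdot))\big)_{n\ge0}\big\|_{Y^\sigma}\lesssim\|c\|_{\ell^p}\qquad(c\in\ell^p(\Z)).
\end{equation}
\item If $v\in L^\infty$ and $\sum_{n\ge0}\big(2^{n\sigma}\sup_xE_k(v,I_n(x))\big)^\tau<\infty$, then $v\in M(A^\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $(\kappa-1)_+<\sigma<k$. Let $v\in L^\infty$ and $g\in A^\sigma$, and let $P$ and $\pi$ attain $E^1_k(g,I)$ and $E^1_k(v,I)$. We have $gv-P\pi=(g-P)v+P(v-\pi)$ and $\|P\|_{L^\infty(I)}\lesssim\avg{|P|}_I\le2\avg{|g|}_I$. This bounds $E^1_{2k}(gv,I)$, and Proposition \ref{prop:osc} gives
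\begin{equation}\label{prod}
\|gv\|_{A^\sigma}\lesssim\|v\|_{L^\infty}\|g\|_{A^\sigma}+\big\|\big(\avg{|g|}_{I_n(\cdot)}E^1_k(v,I_n(\cdot))\big)_{n\ge0}\big\|_{Y^\sigma}.
\end{equation}

(i) For sufficiency, use \eqref{prod} and take $c_\nu=\|g\|_{L^\infty(\nu-1,\nu+2)}$ in \eqref{L}. Conversely, let $v\in M(A^\sigma)$. By \eqref{test}, $\|vf'_{c,i}\|_{A^\sigma}\lesssim\|c\|_{\ell^p}$, and $vf_{c,i}'=c_\nu v$ on $I_n(x)$ whenever $n\ge0$ and $\lfloor x\rfloor=\nu\equiv i$. Proposition \ref{prop:osc} now gives \eqref{L}. Taking unit vectors for $c$ and using $A^\sigma\hookrightarrow W$, we get $v\in L^\infty$.

(ii) By H\"older's inequality and the equivalence of quasi-norms on polynomials, $\avg{|g|}_I\lesssim E_k^1(g,I)+\avg{|g|^p}_I^{1/p}$. Hence $\|\avg{|g|}_{I_n(\cdot)}\|_{L^p}\lesssim\|g\|_{A^\sigma}$ uniformly in $n\ge0$. The claim follows from \eqref{prod} and $E_k^1\le E_k$.
\end{proof}

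\section{Proofs of the main results}\label{sec:3}

\subsection{Proof of Theorem \ref{thm:2}}

We start with sufficiency.

\begin{lem}\label{lem:suf}
Let $\varphi$ be Lipschitz with $U(\varphi)<\infty$. Assume \eqref{T}, and also \eqref{P} if $s\ge1$. Then $C_\varphi$ is bounded on $A^s$.
\end{lem}

\begin{proof}
For $f\in A^s$, the function $f\circ\varphi$ is bounded and continuous, and $\|f\circ\varphi\|_{L^p}\lesssim\|f\|_{A^s}$ by \eqref{U} and \eqref{W}. If $s<1$, we use $E_1(f\circ\varphi,I_n(x))=E_1(f,J_n(x))$. If $s\ge1$, Lemma \ref{lem:comp} gives
\begin{equation}\label{split}
E_{m^2}(f\circ\varphi,I_n(x))\lesssim E_m(f,J_n(x))+\Pi_nf(x).
\end{equation}
In both cases, Lemma \ref{lem:main} and Proposition \ref{prop:osc} finish the proof.
\end{proof}

\begin{lem}\label{lem:necP}
If $s\ge1$ and $C_\varphi$ is bounded on $A^s$, then \eqref{P} holds.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:lip} and \ref{lem:necT}, we may assume \eqref{norm} and \eqref{T}. Let $k:=\lfloor s\rfloor+1$, so that $2\le k\le m$ and $m>(k-1)^2$. Fix $x$ and $n\ge0$, write $I=I_n(x)$ and $J=J_n(x)$, and suppose $|J|>0$. Put
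\[
R_n(x):=E_k(\varphi,I)\,E_2(f,J)/|J| .
\]
Let $L$ be an affine function attaining $E_2(f,J)$, with slope $a$. Since $E_1(f,J)\le E_2(f,J)+|a||J|$, we have $\Pi_nf(x)\le R_n(x)+|a|\omega_n(x)$. Lemma \ref{lem:comp}, applied to $f-L$, yields
\[
|a|\omega_n(x)=E_m(L\circ\varphi,I)\le E_m(f\circ\varphi,I)+E_k(f,J)+CR_n(x).
\]
The first two terms on the right are controlled in $Y^s$ by the boundedness of $C_\varphi$ and by Lemma \ref{lem:main}. It remains to estimate $R_n$.

Take $\lambda$ from Lemma \ref{lem:mar}, and choose $i\ge0$ with $2^{-i-1}<|J|\le2^{-i}$. With $y=\varphi(x)$ we have $J\subset I_i(y)$, so
\[
E_2(f,J)/|J|\lesssim\sum_{j=0}^i2^{j-i}\,2^j\lambda_j(y)\lesssim\max_{0\le j\le i}2^j\lambda_j(y).
\]
If $j\le i$ and $y\in Q_{j\nu}$, then $f_{j\nu}:=\lambda_{j\nu}\eta(2^j\cdot-\nu)$ is affine on $J$, with slope $2^j\lambda_j(y)$. Hence
\[
R_n(x)\lesssim\sup_{j,\nu}E_k(f_{j\nu}\circ\varphi,I_n(x)).
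\]
Apply Lemma \ref{lem:sign} and Proposition \ref{prop:atom} (i) to finite subfamilies of $(f_{j\nu})$, and pass to the limit by Fatou's lemma. We obtain $\|(R_n)_{n\ge0}\|_{Y^s}\lesssim\|\lambda\|_s\lesssim\|f\|_{A^s}$.
\end{proof}

\begin{lem}\label{lem:PM}
Let $s>1$, and let $\varphi$ be Lipschitz with $U(\varphi)<\infty$ and \eqref{T}. Then \eqref{P} and \eqref{M} are equivalent.
\end{lem}

\begin{proof}
We assume \eqref{norm}, and recall that $\theta>1$.

\smallskip\noindent{\bf \eqref{P} implies \eqref{M}.}
Let $f\in A^s$. It is locally absolutely continuous, since $f'\in A^{s-1}\subset L^1_{\rm loc}$. By \eqref{area}, it suffices to consider points $x$ such that $\varphi'(x)\ne0$ and $f$ is differentiable at $y=\varphi(x)$. Let $J=J_n(x)$, and choose $i$ with
\[
2^{-i}\le\min\{|J|,2^{-n}|\varphi'(x)|\}<2^{1-i}.
\]
Then $d_n(x)<2^{1-i}$ and $i\ge n+l(x)$. Let $P$ attain $E_m(f,J)$, and let $e$ be as in Lemma \ref{lem:main} with $k=m$. We apply \eqref{markov} to $P$, and Lemma \ref{lem:der} to $f-P$ on $J$. This gives
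\[
|f'(y)|\lesssim E_1(f,J)/|J|+2^iE_m(f,J)+2^i\widetilde e_i(y).
\]
Since $\widetilde e_i\le\widetilde e_{n+l(x)}$, we get
\[
d_n(x)|f'(\varphi(x))|\lesssim\Pi_nf(x)+E_m(f,J_n(x))+(T_\varphi\widetilde e\,)_n(x).
\]
By \eqref{P} and Lemma \ref{lem:main},
\begin{equation}\label{Mder}
\|(d_n\cdot f'\circ\varphi)_{n\ge0}\|_{Y^s}\lesssim\|f\|_{A^s}.
\end{equation}
Now write $g\in A^{s-1}$ as $g=f+f'$ with $\|f\|_{A^s}\lesssim\|g\|_{A^{s-1}}$, and let $a_\nu:=\|f\|_{L^\infty(\nu,\nu+1)}$. Then $|g|\le|f'|+\sum_{i=0}^4|f'_{a,i}|$. So \eqref{M} follows from \eqref{Mder}, \eqref{test} and \eqref{W}.

\smallskip\noindent{\bf \eqref{M} implies \eqref{P}.}
The term $\Pi_0f\le E_1(f,J_0(\cdot))$ is controlled by \eqref{U}. Take $\lambda$ from Lemma \ref{lem:mar}, and put
\[
g:=\sum_{j,\nu}2^j\lambda_{j\nu}\zeta(2^j\cdot-\nu)\ge\sum_j2^j\lambda_j .
\]
By Proposition \ref{prop:atom} (i), $\|g\|_{A^{s-1}}\lesssim\|f\|_{A^s}$. Fix $x$ and $n\ge1$ with $r=|J_n(x)|>0$. Lemma \ref{lem:mar} with $\beta=1$, on an interval centered at $\varphi(z)$ of radius between $r$ and $2r$, shows that
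\begin{equation}\label{haj}
E_1(f,J_n(x))/r\lesssim g(\varphi(z))\qquad(z\in I_n(x)).
\end{equation}
We claim that, in the notation \eqref{w},
\begin{equation}\label{claim}
\omega_n(x)\,w(z)^\theta\lesssim\widetilde d_{n-1}(z)\qquad(z\in\Gamma).
\end{equation}
Since $I_n(x)\subset I_{n-1}(z)$ and $\omega_n(x)\le r/2$, we have
\[
d_{n-1}(z)\ge\min\{\omega_n(x),2w(z)r\}=\omega_n(x).
\]
This proves \eqref{claim} when $w(z)<C_0$. If $w(z)\ge C_0$, let $i\ge n$ be the largest integer with $C_02^{i-n}\le w(z)$, that is, with $C_02^ir\le|\varphi'(z)|$. Apply Lemma \ref{lem:der} to $\varphi$ on $I_n(x)$, where $E_1(\varphi,I_n(x))=r/2$. The first term is at most $|\varphi'(z)|/2$, so $|\varphi'(z)|\le2C_0\sum_{j\ge i}2^j\omega_j(z)$. This inequality persists if each summand is truncated at $|\varphi'(z)|$. Therefore
\[
C_02^ir\le|\varphi'(z)|\le2C_0\sum_{j\ge i}2^jd_j(z)\le2C_02^i\,\widetilde d_i(z).
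\]
Hence $\widetilde d_{n-1}(z)\ge2^{(i-n)\theta}\widetilde d_i(z)\gtrsim w(z)^\theta r$, and \eqref{claim} is proved.

By \eqref{haj}, \eqref{claim} and \eqref{aver},
\[
\Pi_nf(x)\lesssim\mathcal M_\theta\big(\widetilde d_{n-1}\cdot g\circ\varphi\big)(x)\qquad(n\ge1).
\]
Now \eqref{max} and \eqref{M} give \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Necessity follows from Lemmas \ref{lem:lip}, \ref{lem:necT}, \ref{lem:necP} and \ref{lem:PM}. Sufficiency follows from Lemmas \ref{lem:PM} and \ref{lem:suf}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:1} and Corollary \ref{cor:left}}

\begin{lem}\label{lem:E}
Let $s>1$ and $A^{s-1}\hookrightarrow W$. Then $C_\varphi$ is bounded on $A^s$ if and only if $U(\varphi)<\infty$, $\varphi'\in M(A^{s-1})$ and \eqref{T} holds.
\end{lem}

\begin{proof}
On either side of the equivalence $\varphi$ is Lipschitz, by Lemma \ref{lem:lip} or Lemma \ref{lem:mult} (i). So we assume \eqref{norm}.

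Let $C_\varphi$ be bounded. In view of Lemmas \ref{lem:lip} and \ref{lem:necT}, only \eqref{L} for $v=\varphi'$ has to be shown. Given $c\in\ell^p$, put
\[
a_\mu:=\sup\{|c_\nu|:\lfloor\varphi(\nu)\rfloor=\mu\},
\]
with $\sup\emptyset=0$. Then $\|a\|_{\ell^p}\le\|c\|_{\ell^p}$, and so $\|(f_{a,i}\circ\varphi)'\|_{A^{s-1}}\lesssim\|c\|_{\ell^p}$. If $\mu=\lfloor\varphi(\nu)\rfloor\equiv i$, then $\varphi$ maps $[\nu-1,\nu+2]$ into $[\mu-1,\mu+2]$, so that $(f_{a,i}\circ\varphi)'=a_\mu\varphi'$ on $[\nu-1,\nu+2]$. Thus, for $n\ge0$,
\[
|c_{\lfloor x\rfloor}|\,E^1_{m-1}(\varphi',I_n(x))\le\sum_{i=0}^4E^1_{m-1}\big((f_{a,i}\circ\varphi)',I_n(x)\big),
\]
and Proposition \ref{prop:osc} gives \eqref{L}.

For the converse we verify \eqref{P} and apply Lemma \ref{lem:suf}. Let $f\in A^s$ and $c_\nu:=\|f'\|_{L^\infty(I_0(\varphi(\nu)))}$. By \eqref{U}, $\|c\|_{\ell^p}\lesssim\|f'\|_W\lesssim\|f\|_{A^s}$. We have $J_n(x)\subset I_0(\varphi(\lfloor x\rfloor))$ for $n\ge0$. Integrating a best approximation of $\varphi'$, we find
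\[
\Pi_nf(x)\le c_{\lfloor x\rfloor}\,\omega_n(x)\le2^{1-n}c_{\lfloor x\rfloor}E^1_{m-1}(\varphi',I_n(x)).
\]
So \eqref{P} follows from \eqref{L}.
\end{proof}

It remains to see that \eqref{T} is automatic when $s>1+1/p$.

\begin{lem}\label{lem:zeros}
Let $\sigma>1/p$, let $v\in B^\sigma_{p,p}$ be real-valued, and let $\Phi$ be a primitive of $v$. Then, with a constant depending only on $\sigma$ and $p$,
\[
\#\{x\in\Phi^{-1}(y):|v(x)|>\delta\}\lesssim\delta^{-p}\|v\|^p_{B^\sigma_{p,p}}\qquad(y\in\R,\ \delta>0).
\]
\end{lem}

\begin{proof}
Let $k:=\lfloor\sigma\rfloor+1$ and $\Lambda(x):=\sum_{n\ge0}2^{n\sigma p}E_k(v,I_n(x))^p$. By Proposition \ref{prop:osc}, $\int\Lambda\lesssim\|v\|^p_{B^\sigma_{p,p}}$.

Let $x_0<\dots<x_k$ be points of the set in question, with $I=[x_0,x_k]$ of length at most $1$. We claim that $E_k(v,I)\ge\delta/2$. Otherwise there is a real polynomial $P$ of degree less than $k$ with $|v-P|<\delta/2$ on $I$. By Rolle's theorem, $v$ has a zero in each interval $(x_{i-1},x_i)$. The polynomial $P^2-\delta^2/4$ is negative at these zeros and positive at the $x_i$. It therefore has at least $2k$ sign changes, while its degree is at most $2k-2$. This is a contradiction.

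Choose $n\ge0$ with $2^{-n-1}<|I|\le2^{-n}$. Since $I\subset I_n(x)$ for $x\in I$, and $\sigma p>1$,
\[
(\delta/2)^p\le2^{n+1}\int_IE_k(v,I_n(x))^p\,dx\le2\int_I\Lambda .
\]
Now split any finite collection of our points in $[\nu,\nu+1]$ into consecutive blocks of $k+1$ points. At most $k$ points are left over, and there are no points at all unless $\|v\|_{L^\infty(\nu,\nu+1)}>\delta$. Their number is thus
\[
\lesssim\delta^{-p}\Big(\|v\|^p_{L^\infty(\nu,\nu+1)}+\int_\nu^{\nu+1}\Lambda\Big).
\]
Sum over $\nu$ and use $B^\sigma_{p,p}\hookrightarrow W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Choose $1/p<\sigma<s-1$, so that $A^{s-1}\hookrightarrow B^\sigma_{p,p}\hookrightarrow W$. By Lemma \ref{lem:E}, it suffices to deduce \eqref{T} from $U(\varphi)<\infty$ and $\varphi'\in M(A^{s-1})$. We assume \eqref{norm}. The functions $v_\nu:=\varphi'\,\eta'(\cdot-\nu)$ are bounded in $B^\sigma_{p,p}$, and $v_\nu=\varphi'$ on $[\nu-1,\nu+2]$. By Lemma \ref{lem:zeros}, each interval $[\nu,\nu+1]$ contains $O(\delta^{-p})$ points of $\varphi^{-1}(y)$ with $|\varphi'|>\delta$. If $[\nu,\nu+1]$ meets $\varphi^{-1}(y)$, then it lies in $\varphi^{-1}([y-\frac12,y+\frac12])$. So there are at most $U(\varphi)$ such $\nu$. Hence \eqref{count} holds with $\gamma=p<sp-1$, and Lemma \ref{lem:count} applies.
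\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:left}]
Since $g$ is bounded, we may cut off $f$ and assume $f\in A^s$. Then $f$ and $\varphi:=g$ are Lipschitz. Lemma \ref{lem:zeros} with $v=g'$ and $1/p<\sigma<s-1$ gives \eqref{count} with $\gamma=p$, so \eqref{T} holds. Moreover $|f\circ g|\le\|f'\|_{L^\infty}|g|$ and $\Pi_nf\le\|f'\|_{L^\infty}E_m(g,I_n(\cdot))$. The assertion follows from \eqref{split}, Lemma \ref{lem:main} and Proposition \ref{prop:osc}, none of which requires $U(\varphi)<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

Put $\sigma:=s-1$. Lemmas \ref{lem:E} and \ref{lem:count} show that (iii) implies (i), and (i) clearly implies (ii).

Consider next the assertion on Besov spaces. The stated conditions imply (iii) by \eqref{W}. Conversely, assume (iii) and use Proposition \ref{prop:atom} (i). Testing on $\zeta(2^j\cdot)$ gives $\sigma\ge1/p$. If $\sigma=1/p$, the sums $\sum_{j=1}^K\zeta(2^j\cdot)$ and $\sum_{j=1}^K\zeta(2^j(\cdot-j))$ have quasi-norm $O(K^{1/q})$ in $B^\sigma_{p,q}$, and at least $K$ and $K^{1/p}$, respectively, in $W$. Hence $q\le\min\{1,p\}$.

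The next lemma completes the proof.

\begin{lem}
Let $s>1$, and suppose that $A^\sigma$ is not embedded in $W$. Then there is a $C^\infty$ diffeomorphism $\varphi$ with $U(\varphi)<\infty$ and $\varphi'\in M(A^\sigma)$ for which \eqref{M} fails.
\end{lem}

\begin{proof}
The map will contract unit intervals onto places where a test function is large, and carry a small, fast oscillation there.

Each $g\in A^\sigma$ is an almost everywhere limit of $C_0^\infty$ functions of quasi-norm $\lesssim\|g\|_{A^\sigma}$, by mollification and cut-off. So the embedding already fails on $C_0^\infty$. For each integer $b\ge1$ we can thus find $g_b\in C_0^\infty$ with $\|g_b\|_{A^\sigma}\le1$ and a finite set $S_b$, whose points are at mutual distance at least $6$, such that
\[
\sum_{y\in S_b}|g_b(y)|^p\ge4^{bp}.
\]
Indeed, take maximum points of $|g_b|$ on the intervals $[\nu,\nu+1]$, with $\nu$ in a suitable residue class modulo $7$. After translating the $g_b$, the sets $S_b$ follow one another and their union is a sequence $(y_i)_{i\ge1}$ with $y_{i+1}-y_i\ge6$. Define $b(i)$ by $y_i\in S_{b(i)}$. Choose $\varepsilon_b\in(0,1)$ such that $|g_b|\ge|g_b(y)|/2$ on $[y-\varepsilon_b,y+\varepsilon_b]$ for all $y\in S_b$.

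Take $\psi\in C_0^\infty(-3,3)$ with $0\le\psi\le1$ and $\psi=1$ on $[-2,2]$. Define $\varphi_0$ by
\[
\varphi_0'(x)=1-\sum_i(1-\varepsilon_{b(i)})\psi(x-x_i),\qquad\varphi_0(x_i)=y_i .
\]
The two requirements are compatible if $x_1=0$ and
\[
x_{i+1}-x_i=y_{i+1}-y_i+(1-\varepsilon_{b(i)})\int_0^3\psi+(1-\varepsilon_{b(i+1)})\int_{-3}^0\psi,
\]
and then $x_{i+1}-x_i\ge6$. The map $\varphi_0$ is a diffeomorphism, and each of its derivatives is bounded. It has slope $1$ outside the intervals $[x_i-3,x_i+3]$, and it maps these into $[y_i-3,y_i+3]$. Hence $U(\varphi_0)<\infty$.

For $N_b=2^{n_b}$ with $n_b\ge1$, put
\[
u_b(x):=2^{-b}N_b^{-s}\sin(N_bx)\sum_{i:\,b(i)=b}\psi(2(x-x_i)),\qquad\varphi:=\varphi_0+\sum_bu_b .
\]
The $u_b$ have disjoint supports, and $\|u_b^{(j)}\|_{L^\infty}\le C_j2^{-b}N_b^{j-s}$. Choose $n_b$ so large that $\|u_b\|_{L^\infty}$, $\|u_b'\|_{L^\infty}$ and $N_b^{1-s}$ are at most $\varepsilon_b/2$. Then $\varphi'$ is positive and bounded, and $|\varphi-\varphi_0|\le1$. So $\varphi$ is a $C^\infty$ diffeomorphism with $U(\varphi)<\infty$. With $k=m-1>\sigma$, Taylor's formula gives
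\[
\sup_xE_k(\varphi',I_n(x))\lesssim2^{-nk}+\sum_b2^{-b}N_b^{-\sigma}\min\{1,(N_b2^{-n})^k\}.
\]
By Lemma \ref{lem:mult} (ii), $\varphi'\in M(A^\sigma)$.

Finally, let $b(i)=b$ and $|x-x_i|\le1/2$. On $I_{n_b}(x)$, the map $\varphi$ is the sum of an affine function and $2^{-b}N_b^{-s}\sin(N_b\cdot)$. Hence $\omega_{n_b}(x)\ge c\,2^{-b}N_b^{-s}$, where $c:=\min_tE_m(\sin,[t-1,t+1])\in(0,1]$. Also $2^{-n_b}\varphi'(x)\ge\varepsilon_b/(2N_b)\ge N_b^{-s}$ and $|\varphi(x)-y_i|\le\varepsilon_b$. Therefore
\[
2^{n_bs}\|d_{n_b}\cdot g_b\circ\varphi\|_{L^p}\ge c\,2^{-b-1}\Big(\sum_{y\in S_b}|g_b(y)|^p\Big)^{1/p}\ge c\,2^{b-1}.
\]
Since $\|g_b\|_{A^\sigma}\le1$, condition \eqref{M} fails.
\end{proof}

\section{Sobolev and Triebel--Lizorkin spaces}\label{sec:4}

In this section $A=F$. The results apply in particular to $H^s_p=F^s_{p,2}$ with $1<p<\infty$, and to $B^s_{p,p}=F^s_{p,p}$. Theorem \ref{thm:1} removes the homeomorphism assumption from \cite[Theorem 4.1]{IIT}. By Theorem \ref{thm:3}, that criterion fails on $H^s_p$ for $1<s\le1+1/p$, because $H_p^{s-1}$ then contains unbounded functions. We now put Theorem \ref{thm:2} in a form free of test functions.

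Let $N_\varphi$ be as in \eqref{N}. For $s>1$, define
\[
D_\varphi(x):=\|(2^{ns}d_n(x))_{n\ge0}\|_{\ell^q},\qquad\mu_\varphi(K):=\int_{\varphi^{-1}(K)}D_\varphi(x)^p\,dx .
\]
For $p>1$, let $\operatorname{Cap}_{\sigma,p}$ denote the Bessel capacity associated with $H^\sigma_p$.

\begin{thm}\label{thm:4}
Let $s>\max\{1/p,1/q\}$ and $s\ne1$. Then $C_\varphi$ is bounded on $F^s_{p,q}$ if and only if $\varphi$ is Lipschitz, $U(\varphi)<\infty$, $N_\varphi\in L^\infty$, and, in case $s>1$,
\[
\begin{cases}
\mu_\varphi(K)\lesssim\operatorname{Cap}_{s-1,p}(K)\ \text{ for all compact sets }K&\text{if }p>1,\\
\mu_\varphi(K)\lesssim|K|^{1-(s-1)p}\ \text{ for all intervals }K,\ 0<|K|\le1,&\text{if }p\le1.
\end{cases}
\]
\end{thm}

The proof uses the following form of the known fact that traces and capacities of $F^\sigma_{p,q}$ do not depend on $q$; compare \cite{FJ} and \cite[Chapter 4]{AH}.

\begin{lem}\label{lem:dom}
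Let $\sigma>\max\{0,1/p-1,1/q-1,1/\tilde q-1\}$. For each $g\in F^\sigma_{p,q}$ there is $\tilde g\in F^\sigma_{p,\tilde q}$ with $|g|\le\tilde g$ almost everywhere and $\|\tilde g\|_{F^\sigma_{p,\tilde q}}\lesssim\|g\|_{F^\sigma_{p,q}}$.
\end{lem}

\begin{proof}
Let $Q$ and $R$ run over the intervals $Q_{j\nu}$, $j\ge0$. By Proposition \ref{prop:atom} (ii), $|g|\le\sum_Q\lambda_Q\chi_{3Q}$, where $h:=\sup_Q|Q|^{-\sigma}\lambda_Q\chi_Q$ satisfies $\|h\|_{L^p}\lesssim\|g\|_{F^\sigma_{p,q}}$. For $i\in\Z$, let $\mathcal R_i$ be the family of maximal intervals $Q$ with $|Q|^{-\sigma}\lambda_Q>2^i$. Group the $Q$ according to $2^i<|Q|^{-\sigma}\lambda_Q\le2^{i+1}$, and use $\sum_{Q\subset R}|Q|^\sigma\chi_{3Q}\lesssim|R|^\sigma\chi_{3R}$. This gives
\[
|g|\lesssim\sum_R\tilde\lambda_R\chi_{3R},\qquad\tilde\lambda_R:=|R|^\sigma\sum_{i:\,R\in\mathcal R_i}2^i .
\]
A point $x$ lies in at most one member of $\mathcal R_i$, and in none unless $2^i<h(x)$. So, with $t=\min\{1,\tilde q\}$,
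\[
\sum_R(|R|^{-\sigma}\tilde\lambda_R)^t\chi_R(x)\le\sum_{2^i<h(x)}2^{it}\lesssim h(x)^t .
\]
It remains to apply Proposition \ref{prop:atom} (i) with some $\psi\ge\chi_{[-1,2]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $\varphi$ be Lipschitz, and put $h(y):=\|(2^{js}G_j(y))_j\|_{\ell^q}$. By \eqref{area},
\[
\|T_\varphi G\|_{Y^s}^p\sim\int|\varphi'(x)|^{sp}h(\varphi(x))^p\,dx=\int N_\varphi(y)h(y)^p\,dy .
\]
Hence \eqref{T} is equivalent to $N_\varphi\in L^\infty$.

Let $s>1$ and $\sigma=s-1$. The measure $\mu_\varphi$ vanishes on Lebesgue null sets, by \eqref{area}, and \eqref{M} is the trace inequality
\begin{equation}\label{trace}
\int|g|^p\,d\mu_\varphi\lesssim\|g\|^p_{F^\sigma_{p,q}} .
\end{equation}
By Lemma \ref{lem:dom} we may replace $q$ on the right side, keeping $\mu_\varphi$ fixed, by $2$ if $p>1$ and by $p$ if $p\le1$.

For $p>1$, the inequality $\int|g|^p\,d\mu\lesssim\|g\|^p_{H^\sigma_p}$ holds if and only if $\mu(K)\lesssim\operatorname{Cap}_{\sigma,p}(K)$ for all compact $K$. This is the classical trace theorem of Maz'ya, Adams, Dahlberg and Hansson \cite[Theorem 7.2.1]{AH}.

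For $p\le1$, testing \eqref{trace} on $\zeta(2^j\cdot-\nu)$ gives $\mu_\varphi(Q_{j\nu})\lesssim|Q_{j\nu}|^{1-\sigma p}$, which is equivalent to the stated condition. Conversely, this condition and Proposition \ref{prop:atom} (ii) yield
\[
\int|g|^p\,d\mu_\varphi\le\sum_Q\lambda_Q^p\,\mu_\varphi(3Q)\lesssim\sum_Q\lambda_Q^p|Q|^{1-\sigma p}\lesssim\|g\|^p_{F^\sigma_{p,p}} .
\]
The theorem now follows from Theorem \ref{thm:2}.
\end{proof}

\end{document}
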